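\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}^+}
\begin{document}

\title{Plykin and Smale-Williams attractors in FitzHugh-Nagumo neurons driven by periodic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one FitzHugh-Nagumo neuron with constant parameters is enough for structurally stable chaos. The system $\dot x=cx-x^3/3-y$, $\dot y=ax-by+I(t)$, $a,b>0$, has a uniformly hyperbolic strange attractor for some periodic current $I$ if and only if $c>b$. The attractor can be chosen to be of Plykin type and to attract all orbits of the stroboscopic map except three repelling ones. We also find the threshold $c_0<b$ below which every periodic current entrains the neuron, and above which some periodic current produces chaos. For coupled neurons at the Hopf threshold, arbitrarily weak periodic currents make the rescaled stroboscopic map approximate any orientation-preserving diffeomorphism fixing the origin. This gives Smale-Williams attractors of every degree, in particular for Jalnine's quadratic coupling of any nonzero strength. The proofs use no computer.
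\end{abstract}

\section{Introduction}

The FitzHugh-Nagumo equations \cite{FH} are a basic model of an excitable cell, and irregular responses of such models to periodic stimulation are well known. It is much harder to decide whether this chaos can be \emph{robust}. The standard form of robust chaos is a uniformly hyperbolic strange attractor, which keeps its structure under all small changes of the equations \cite{KH}. The classical examples are the Smale-Williams solenoid and the planar attractor of Plykin \cite{Ply}.

Kuznetsov \cite{Kuz} found a solenoid numerically in two alternately excited van der Pol oscillators, and Wilczak \cite{Wil} confirmed it by a computer-assisted proof. General sufficient conditions for solenoids are given in \cite{GKR}. Plykin attractors have been obtained in flows designed for the purpose (see \cite{KuzP}). For neurons, Belykh, Belykh and Mosekilde \cite{BBM} argued geometrically that a bursting model is likely to have a Plykin attractor. Jalnine \cite{Jal} gave numerical evidence for a solenoid of degree 4 in two FitzHugh-Nagumo neurons with modulated parameters and quadratic coupling. Doroshenko, Kruglov and Kuznetsov \cite{DKK} found solenoids of several degrees, again numerically, in two linearly coupled and modulated Bonhoeffer-van der Pol oscillators. We know of no published proof of a hyperbolic strange attractor in these neuron models.

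Here we give such a proof, and show that neither parameter modulation nor a second neuron is needed. For one neuron we determine exactly when a hyperbolic strange attractor is possible. For networks we obtain solenoids of all degrees. We choose the waveform of the current, and we make no claim about the particular harmonic modulation simulated in \cite{Jal}.

Several ideas are borrowed. Approximation of arbitrary dynamics by rescaled maps follows Turaev \cite{Tur}. Generation of diffeomorphisms from linear fields and a few nonlinear ones is known in control theory \cite{AS,CLT,DC}, as are the semigroup arguments of Section~\ref{s:lin} \cite{JS}. Our task is to extract these ingredients from an additive input and a dissipative drift that cannot be reversed. Section~\ref{s:non} uses the worst-trajectory method for planar switched systems (see \cite{Bos}) and rescaling near a tangency, which goes back to \cite{GS}.

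\section{The dynamics of driven FitzHugh-Nagumo neurons}

We write the neuron as in \cite{Jal}:
\begin{equation}\label{e:one}
\dot x=cx-x^3/3-y,\qquad \dot y=ax-by+I(t),\qquad a,b>0 .
\end{equation}
A smooth periodic current $J$ added to the first equation instead is equivalent to $I=-\dot J-bJ$, by a shift of $y$. If $I$ has period $T$, the stroboscopic map $F$ is the evolution from $t=0$ to $t=T$. A \emph{hyperbolic strange attractor} of $F$ is a transitive, uniformly hyperbolic set with nonzero unstable subspaces, of the form $\bigcap_{k\ge0}F^k(U)$ with $U$ compact and $F(U)\subset\operatorname{int}U$.

Put $c_1=\min(b,a/b)$. For $0\le c<c_1$, let $\kappa(c)$ be the value at the first maximum of the solution of
\begin{equation}\label{e:kappa}
\ddot z+(b-c)\dot z+(a-bc)z=0,\qquad z(0)=-1,\quad \dot z(0)=b,
\end{equation}
and let $c_0=\sup\{c\in[0,c_1):\kappa(c)<1\}$. We check in Section~\ref{s:non} that $0<c_0<b$.

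\begin{theorem}\label{t:one}
Let $a,b>0$.

(i) If $c<c_0$, then for every continuous periodic $I$ all solutions of (\ref{e:one}) converge exponentially to one periodic solution.

(ii) If $c_0<c\le b$, then for some trigonometric polynomial $I$ the map $F$ has a compact invariant set of positive topological entropy. However, no continuous periodic $I$ gives a hyperbolic strange attractor.

(iii) If $c>b$, then for some trigonometric polynomial $I$ the map $F$ has a Plykin attractor which attracts every point of the plane except three repelling fixed points. This persists under small changes of $a,b,c$ and uniformly small changes of $I$ with the same period.
\end{theorem}

Case (iii) contains FitzHugh's classical values $(a,b,c)=(0.08,0.064,1)$ and the mean values $(1.5,0.1,0.2)$ used in \cite{Jal}.

Now place $N$ neurons at the vertices of a connected graph without loops, and write $i\sim j$ for neighbours:
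\begin{equation}\label{e:net}
\begin{aligned}
\dot x_i&=c_ix_i-x_i^3/3-y_i+g\sum_{j\sim i}(x_j-x_i),\\
\dot y_i&=a_ix_i-b_iy_i+\varepsilon\sum_{j\sim i}\dot x_j^2+I_i(t).
\end{aligned}
\end{equation}
In this system $a_i,b_i,c_i$ denote the parameters of neuron $i$. We assume $c_i>b_i>0$ and $a_i>b_i^2$, so that each isolated neuron has a Hopf point. We consider two couplings.

\smallskip
(Q) \emph{Quadratic coupling}: $N\ge2$, identical neurons, $g=0$, and any $\varepsilon\ne0$. For $N=2$ this is the coupling of \cite{Jal}.

(E) \emph{Electrical coupling}: $N\ge1$, $\varepsilon=0$, the numbers $a_i-b_i^2$ are pairwise distinct, and $g>0$ is sufficiently small.

\begin{theorem}\label{t:net}
In cases (Q) and (E) there are constant currents $I_i^*$ with the following property. Let $G$ be a smooth orientation-preserving diffeomorphism of $\R^{2N}$ with $G(0)=0$. Let $\Omega$ be a closed ball, $r\ge1$ and $\nu>0$. Then there are trigonometric polynomials $I_i$ of a common period and a map $\psi(Z)=Z_0+\delta Z$, $\delta>0$, such that
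\[
\|I_i-I_i^*\|_{C^r}<\nu,\qquad \|\psi^{-1}\circ F\circ\psi-G\|_{C^r(\Omega)}<\nu .
\]
\end{theorem}

\begin{corollary}
In cases (Q) and (E), arbitrarily weak periodic modulation of the currents $I_i^*$ produces a Plykin attractor if $N=1$, and a hyperbolic Smale-Williams attractor of any prescribed degree $d\ge2$ if $N\ge2$.
\end{corollary}

To see the mechanism, prescribe smooth periodic voltages $\xi_i(t)$. The first equations of (\ref{e:net}) determine recovery variables $\eta_i(t)$, and the second ones determine currents for which $(\xi_i,\eta_i)$ is a solution. The deviations $w_i=x_i-\xi_i$, $z_i=y_i-\eta_i$ satisfy
\begin{equation}\label{e:dev}
\begin{aligned}
\dot w_i&=\varphi_i:=(c_i-\xi_i^2)w_i-z_i-\xi_iw_i^2-w_i^3/3+g\sum_{j\sim i}(w_j-w_i),\\
\dot z_i&=a_iw_i-b_iz_i+\varepsilon\sum_{j\sim i}(2\dot\xi_j\varphi_j+\varphi_j^2).
\end{aligned}
\end{equation}
Thus the current controls a damping $\xi_i^2$ and a quadratic term proportional to $\xi_i$. The damping will produce every linear map, and the quadratic term will bend small regions in any required way. For one neuron the linear part of (\ref{e:dev}) is $C_p$ with $p=c-\xi^2\le c$, where
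\[
C_p=\begin{pmatrix}p&-1\\a&-b\end{pmatrix}.
\]
Area can grow only if $p>b$ is allowed, which explains the threshold $c=b$.

We fix resting voltages $\xi_i^*$. For one neuron with $c>b$, and in case (Q), take $\xi^*=\sqrt{c-b}$. In case (E) with $g=0$, the values $\xi_i=\sqrt{c_i-b_i}$ give a simple, purely imaginary spectrum of the linearization. Near these values the real parts are $(c_i-b_i-\xi_i^2)/2$. By the implicit function theorem, for small $g$ there are nearby $\xi_i^*\ne0$ for which the spectrum is again simple and purely imaginary. Let $I_i^*$ be the currents corresponding to $\xi_i\equiv\xi_i^*$.

A \emph{pulse} of duration $\tau>0$ is a choice $\xi_j=\xi_j^*+s(t)$ for one index $j$, with $s\in C_0^\infty((0,\tau))$, while the other voltages rest. The time-$\tau$ map of (\ref{e:dev}) fixes the origin of $\R^n$, $n=2N$. Any finite sequence of pulses can be repeated periodically. Hence any composition of pulse maps is, up to a translation, a stroboscopic map for smooth periodic currents.

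Let $S$ be the semigroup of these compositions. For Theorem~\ref{t:one}(iii) we allow all pulses. For Theorem~\ref{t:net} we allow only \emph{weak} pulses, with $\|s\|_{C^{r+2}}$ so small that $\|I_i-I_i^*\|_{C^r}<\nu/2$.

In case (Q) we remove $\dot\xi_j$ from (\ref{e:dev}) during a pulse by the shear
\begin{equation}\label{e:shear}
z_i=\zeta_i+2\varepsilon h\ \ (i\sim j),\qquad z_i=\zeta_i\ \ (i\not\sim j),\qquad h=\int_{\xi^*}^{\xi_j}\varphi_j\,d\xi_j ,
\end{equation}
where $w_j,z_j$ are held fixed in the integral. The shear preserves volume and is the identity at both ends of the pulse. So in every case the pulse map is the time-$\tau$ map of a system $\dot Z=Y_j(Z,\xi_j(t))$ with $Y_j$ polynomial. We write
\[
Y_j(Z,\xi)=A_j(\xi)Z+B_j(\xi)(Z)+O(|Z|^3),
\]
with $B_j(\xi)$ a homogeneous quadratic field. Put $A_*=A_j(\xi_j^*)$, which does not depend on $j$, and $A_j'=\partial_\xi A_j(\xi_j^*)$. For constant $\xi$, the time-$t$ map of $Y_j(\cdot,\xi)$, $t>0$, is a limit of pulse maps together with its derivatives. To see this, approximate the constant $\xi-\xi_j^*$ boundedly and pointwise by functions $s$.

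\section{Proof of hyperbolicity}

\subsection{Linear parts}\label{s:lin}

Let $\Gamma=\{DF(0):F\in S\}$.

\begin{lemma}\label{l:lin}
Under the assumptions of Theorem~\ref{t:one}(iii) or of Theorem~\ref{t:net}, $\Gamma=\GL(n)$.
\end{lemma}

\begin{proof}
Let $\bar\Gamma$ be the closure of $\Gamma$ in $\GL(n)$, and let $\mathfrak h$ be the Lie algebra of the closed subgroup $\bar\Gamma\cap\bar\Gamma^{-1}$. We first show that $\mathfrak h=\mathfrak{gl}(n)$, so that $\Gamma$ is dense. The pulse $s=\sigma\theta(t)$ has linear part
\begin{equation}\label{e:var}
M(\sigma)=e^{\tau A_*}\bigl(\Id+\sigma L_\theta+o(\sigma)\bigr),\qquad
L_\theta=\int_0^\tau\theta(t)e^{-tA_*}A_j'e^{tA_*}dt .
\end{equation}

\emph{Weak pulses.} The matrices $e^{tA_*}$, $t>0$, belong to $\Gamma$ and return arbitrarily close to $\Id$ as $t\to\infty$. Hence $A_*\in\mathfrak h$. Taking high powers of $e^{-\tau A_*}M(\sigma)$ with $\sigma\to\pm0$ gives $L_\theta\in\mathfrak h$. Concentrating $\theta$ near $t=0$ gives $A_j'\in\mathfrak h$.

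In case (E), $A_j'$ is a nonzero multiple of the projection onto the $w_j$-axis. The nonzero off-diagonal entries of $A_*$ are at $(w_i,z_i)$, $(z_i,w_i)$, and $(w_i,w_j)$ for $i\sim j$. The corresponding matrix units lie in distinct joint eigenspaces of the operators $\operatorname{ad}A_j'$, all different from that of the diagonal matrices. So each of them belongs to $\mathfrak h$. They generate $\mathfrak{sl}(n)$ because the graph is connected. Since $\operatorname{tr}A_j'\ne0$, we get $\mathfrak h=\mathfrak{gl}(n)$.

In case (Q), write $X_{ij}$ for the matrix whose only nonzero $2\times2$ block is $X$, in position $(i,j)$. From (\ref{e:dev}) and (\ref{e:shear}),
\[
A_*=\sum_i(C_b)_{ii},\qquad A_j'=-2\xi^*E_{jj}+2\varepsilon\sum_{i\sim j}[C_b,U]_{ij},
\]
where $E=\operatorname{diag}(1,0)$ and $U=\left(\begin{smallmatrix}0&0\\b&-1\end{smallmatrix}\right)$. Since $C_b^2=-(a-b^2)\Id$, the $2\times2$ matrices split into the plane $\mathfrak c$ commuting with $C_b$ and the plane $\mathfrak a$ anticommuting with it. These are the linear and antilinear maps for a complex structure, so their nonzero elements are invertible. As $E$ and $U$ have rank one, both components of $E=E^{\mathfrak c}+E^{\mathfrak a}$ are nonzero, and $[C_b,U]$ is a nonzero element of $\mathfrak a$.

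The operator $\operatorname{ad}A_*$ kills blocks in $\mathfrak c$, and its square is a negative scalar on blocks in $\mathfrak a$. Therefore $\mathfrak h$ contains both components of $A_j'$, namely $(E^{\mathfrak c})_{jj}$ and
\[
V_j=-2\xi^*(E^{\mathfrak a})_{jj}+2\varepsilon\sum_{i\sim j}[C_b,U]_{ij}.
\]
For $i\sim j$ we have $[(E^{\mathfrak c})_{ii},V_j]=2\varepsilon(E^{\mathfrak c}[C_b,U])_{ij}\ne0$. Applying $\operatorname{ad}A_*$ gives $\mathfrak a_{ij}\subset\mathfrak h$. Subtracting from $V_j$ gives $(E^{\mathfrak a})_{jj}\in\mathfrak h$, and then $\mathfrak c_{ij}=[\mathfrak a_{ij},(E^{\mathfrak a})_{jj}]\subset\mathfrak h$. The full blocks with $i\sim j$ generate $\mathfrak{sl}(n)$, and again $\operatorname{tr}A_j'\neq0$.

\emph{One neuron with $c>b$, all pulses.} Here $e^{tC_p}\in\bar\Gamma$ for $t>0$ and $p\le c$. In suitable coordinates $e^{tC_{-b}}$ is $e^{-bt}$ times rotation by the angle $\sqrt a\,t$. Put $t_1=\pi/\sqrt a$, so that $e^{t_1C_{-b}}=-e^{-bt_1}\Id$. Choose $t$ with $(c-b)t>2bt_1$. The trace of $M=e^{uC_{-b}}e^{tC_c}$ vanishes for some $u\in[0,t_1]$, by the intermediate value theorem. For this $u$ we have $\det M>1$ and $M^4=(\det M)^2\Id$.

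So the positive scalars in $\bar\Gamma$ form a closed semigroup with elements on both sides of $1$. Such a semigroup is a group, by recurrence of circle rotations. Hence
\[
e^{-uC_{-b}}=e^{2bt_1}e^{(2t_1-u)C_{-b}}\in\bar\Gamma\qquad(0<u<2t_1),
\]
and $C_{-b}\in\mathfrak h$. The Lie product formula, applied to $C_0-C_{-b}=bE$ and $C_{-2b}-C_{-b}=-bE$, gives $E\in\mathfrak h$. As in case (E), $E$ and $C_{-b}$ generate $\mathfrak{gl}(2)$.

\emph{From density to equality.} In all cases $A_1'$ is not scalar and has nonzero trace. Choose $\theta$ so that $L_\theta$ has the same two properties. Its conjugates then span $\mathfrak{gl}(n)$. For $H_1,\dots,H_m\in\Gamma$, $m=n^2$, consider the map
\[
(\sigma_1,\dots,\sigma_m)\mapsto M(\sigma_m)H_m\cdots M(\sigma_1)H_1\in\Gamma .
\]
Its left logarithmic derivatives at zero are $K_k^{-1}L_\theta K_k$, where $K_k=H_kM(0)H_{k-1}\cdots M(0)H_1$. By density we can choose the $H_k$ successively so that these derivatives form a basis. Thus $\Gamma$ has interior points. Given $M\in\GL(n)$, density provides $H\in\Gamma$ with $MH^{-1}\in\operatorname{int}\Gamma$, whence $M\in\Gamma$.
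\end{proof}

\subsection{Nonlinear parts}

For $F\in S$ put $F_\delta(Z)=\delta^{-1}F(\delta Z)$. Call a smooth map $G$ \emph{attainable} if, for every compact subset of its domain, every $k$ and every prescribed accuracy, the following holds: for \emph{all} sufficiently small $\delta$ there is $F\in S$ such that $F_\delta$ approximates $G$ in $C^k$ on that set with that accuracy. Compositions and locally $C^\infty$ limits of attainable maps are attainable. By Lemma~\ref{l:lin}, so is every element of $\GL(n)$.

\begin{lemma}\label{l:att}
Under the assumptions of Lemma~\ref{l:lin}, every orientation-preserving diffeomorphism $G$ of $\R^n$ with $G(0)=0$ is attainable.
\end{lemma}

\begin{proof}
\emph{Step 1: attainable flows.} Let $X^t$ denote the local flow of a field $X$. We use the convergence of Euler's scheme, applied to the equation and its variational equations:
\begin{equation}\label{e:euler}
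G_\sigma=\mathrm{id}+\sigma X+o(\sigma)\quad\Longrightarrow\quad G_\sigma^{\lfloor t/\sigma\rfloor}\to X^t\qquad(\sigma\to+0,\ t>0).
\end{equation}
Both sides are meant in every $C^k$ norm on compact sets, on the right within the domain of $X^t$.

Let $\mathcal L$ be the set of polynomial fields vanishing at $0$ whose flows are attainable for all real $t$. Applying (\ref{e:euler}) to $X^\sigma\circ Y^\sigma$, and to the commutator of $X^{\sqrt\sigma}$ and $Y^{\sqrt\sigma}$, shows that $\mathcal L$ is a Lie algebra. It contains the linear fields and is invariant under $M^*X(Z)=M^{-1}X(MZ)$ for $M\in\GL(n)$. Let $W$ be the linear space of homogeneous quadratic fields in $\mathcal L$.

\emph{Step 2: an identity modulo $W$.} Write $F(Z)=M_F(Z+Q_F(Z))+O(|Z|^3)$ with $Q_F$ quadratic. Then
\begin{equation}\label{e:coc}
Q_{F_1\circ F_2}=Q_{F_2}+M_{F_2}^*Q_{F_1}.
\end{equation}
If $F\in S$ and $M_F=\Id$, then $F_\delta=\mathrm{id}+\delta Q_F+O(\delta^2)$. Applying (\ref{e:euler}) to the iterates of $F$ shows that the forward flow of $Q_F$ is attainable. Since $n$ is even, $-\Id\in\GL(n)$, and $(-\Id)^*Q_F=-Q_F$. Hence $Q_F\in W$.

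For any $F\in S$, compose with an element of $S$ whose linear part is $M_F^{-1}$. By (\ref{e:coc}), the class of $Q_F$ modulo $W$ depends only on $M_F$; call it $q(M_F)$. Let $R$ represent $q(2\,\Id)$. Since $(2\,\Id)^*Q=2Q$ for quadratic $Q$, computing $q(2M)$ from (\ref{e:coc}) in both orders gives $q(M)+M^*R\equiv R+2q(M)$. Thus
\begin{equation}\label{e:cob}
Q_F\equiv M_F^*R-R\pmod W\qquad(F\in S).
\end{equation}

For a pulse $\sigma\theta$, both sides are analytic in $\sigma\in\R$. So (\ref{e:cob}) holds for all pulses, even if $S$ contains only weak ones. By passing to limits, it holds for the time-$t$ map of $Y_1(\cdot,\xi)$ with any constant $\xi$. Differentiation at $t=0$ gives
\begin{equation}\label{e:inf}
B_1(\xi)(Z)\equiv DR(Z)A_1(\xi)Z-A_1(\xi)R(Z)\pmod W\qquad(\xi\in\R).
\end{equation}

\emph{Step 3: $W$ contains all quadratic fields.} Below, $\ell$ is a linear form and $v$ a constant vector.

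Suppose $\varepsilon=0$; this includes the single neuron. Then $A_1(\xi)$ is even in $\xi$, and $B_1(\xi)-B_1(-\xi)=-2\xi w_1^2\partial_{w_1}$. By (\ref{e:inf}), $w_1^2\partial_{w_1}\in W$. By invariance, $W$ contains all fields $\ell^2v$ with $\ell(v)\ne0$, and these span the quadratic fields.

In case (Q), the function in (\ref{e:shear}) is
\[
h=\alpha(\xi)w_1-(\xi-\xi^*)\zeta_1-\tfrac12(\xi^2-\xi^{*2})w_1^2-\tfrac13(\xi-\xi^*)w_1^3,
\]
where $\alpha(\xi)=\int_{\xi^*}^\xi(c-u^2)\,du$. The field $Y_1$ is given by $\dot w_i=\varphi_i$ and
\[
\dot\zeta_i=aw_i-bz_i+\varepsilon\sum_{k\sim i}\varphi_k^2-2\varepsilon\,\mathbf 1_{i\sim1}\,(h_{w_1}\varphi_1+h_{\zeta_1}\dot\zeta_1),
\]
with $z_i$ expressed by (\ref{e:shear}). Its linear part has degree $5$ in $\xi$.

For $k\sim1$, the linear part of $\varphi_k$ has leading term $\frac23\varepsilon\xi^3w_1$. Hence the quadratic part of $\dot\zeta_1$ has leading term $\frac49d_1\varepsilon^3\xi^6w_1^2$, where $d_1\ge1$ is the degree of vertex $1$. The only contribution of degree $7$ to $B_1(\xi)$ comes from $h_{\zeta_1}\dot\zeta_1$. Comparing coefficients of $\xi^7$ in (\ref{e:inf}), we find
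\[
\tfrac89d_1\varepsilon^4\,w_1^2\sum_{i\sim1}\partial_{\zeta_i}\in W .
\]
By invariance, $W$ contains all $\ell^2v$ with $\ell(v)=0$.

In coordinates $Z_1,\dots,Z_n$, the span of these fields contains $Z_jZ_k\partial_i$ for $j,k\ne i$. It also contains $Z_i^2\partial_i-2Z_iZ_j\partial_j$ for $j\ne i$, which is the coefficient of $t$ in $(Z_i+tZ_j)^2(t\partial_i-\partial_j)$. Modulo this span every quadratic field equals some $\sum\lambda_iZ_i^2\partial_i$. So the span consists of all divergence-free quadratic fields.

Suppose that $W$ contained nothing else. Taking the divergence of (\ref{e:inf}) would give $\operatorname{div}B_1(\xi)=\rho\circ A_1(\xi)$, where $\rho=\operatorname{div}R$ is a fixed linear form. The shear preserves volume, so $\operatorname{div}Y_1=\sum_i\bigl(c-b-(\xi_i+w_i)^2\bigr)$. On the basis vector $e_{w_1}$, the form $\operatorname{div}B_1(\xi)$ therefore equals $-2\xi$. But
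\[
A_1(\xi)e_{w_1}=(c-\xi^2)e_{w_1}+ae_{\zeta_1}+P_3(\xi)\sum_{i\sim1}e_{w_i}+P_5(\xi)\sum_{i\sim1}e_{\zeta_i},
\]
where $P_3=-2\varepsilon\alpha$ and $P_5=-2\varepsilon\bigl((b+c-\xi^2)\alpha-a(\xi-\xi^*)\bigr)$ have degrees exactly $3$ and $5$. The polynomial $\xi$ is not a linear combination of $1,\xi^2,P_3,P_5$, a contradiction.

So $W$ contains a field with nonzero divergence. By invariance, every linear form is the divergence of a field in $W$. Hence $W$ is the whole space.

\emph{Step 4: conclusion.} Suppose that $\mathcal L$ contains all homogeneous fields of degree $k\ge2$. The brackets
\begin{align*}
[Z_1^2\partial_1,\,Z_1^{k-1}Z_2\partial_2]&=(k-1)Z_1^kZ_2\partial_2,\\
[Z_1^2\partial_2,\,Z_1^{k-1}Z_2\partial_1]&=Z_1^{k+1}\partial_1-2Z_1^kZ_2\partial_2
\end{align*}
give $Z_1^{k+1}\partial_1\in\mathcal L$. Invariance then gives all fields of degree $k+1$. Thus $\mathcal L$ contains all polynomial fields vanishing at $0$.

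The smooth isotopy $G(tZ)/t$, $0\le t\le1$, joins $DG(0)$ to $G$. It is generated by a time-dependent field vanishing at $0$. On a compact set, approximate this field in $C^k$ by one that is piecewise constant in time, polynomial in $Z$, and zero at the origin. This exhibits $G$ as a limit of attainable maps.
\end{proof}

Theorem~\ref{t:net} follows from Lemma~\ref{l:att}, on approximating the smooth periodic currents in $C^r$ by trigonometric polynomials.

\subsection{The attractors}

We use two classical results \cite{KH,Ply}. First, a hyperbolic attractor persists under $C^1$-small perturbations, with conjugate dynamics, and continues to attract its trapping neighbourhood. Second, there is a smooth orientation-preserving diffeomorphism $P$ of the sphere with four repelling fixed points and a one-dimensional hyperbolic strange attractor, the Plykin attractor, which attracts all other points. (Pass to an iterate of the standard example if necessary.) We place one repelling point at infinity and another at the origin.

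\begin{proof}[Proof of the Corollary]
For $N=1$ apply Theorem~\ref{t:net} to $P$. For $N=2$, consider the maps of $S^1\times B^3$ into its interior
\[
f_k(\phi,v)=\bigl(d\phi,\ \tfrac12(\cos\phi,\sin\phi,0)+\lambda O_{k\phi}v\bigr),\qquad k=0,1 .
\]
Here $B^3$ is the unit ball, $O_\phi$ is rotation about the third axis, and $\lambda>0$ is small. These are orientation-preserving embeddings with a Smale-Williams attractor of degree $d$, and each has a fixed point over $\phi=0$.

Embed $S^1\times B^3$ in $\R^4$. Any two smoothly embedded circles in $\R^4$ are isotopic, and the framings defined by $f_0$ and $f_1$ differ by the generator of $\pi_1(SO(3))=\mathbb Z_2$. So one of $f_0,f_1$ is isotopic to the inclusion. By isotopy extension \cite{Hir} it extends to an orientation-preserving diffeomorphism of $\R^4$. Move its fixed point to the origin and apply Theorem~\ref{t:net}. For $N>2$, take the product with a linear contraction.
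\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}(iii)]
We have to control the whole plane. For $V=aw^2+z^2$, system (\ref{e:dev}) gives
\[
\dot V=2a\bigl(c-\xi^2-\xi w-w^2/3\bigr)w^2-2bz^2 .
\]
The expression $\xi^2+\xi w+w^2/3$ is at least $w^2/12$ and at least $\xi^2/4$. The first bound yields
\begin{equation}\label{e:abs}
\dot V\le-2bV+6a(c+b)^2 .
\end{equation}
So the disc $D=\{V\le1+3a(c+b)^2/b\}$ is absorbing for \emph{every} $\xi(t)$. By the second bound, a constant $\xi$ with $\xi^2>4c$ makes $V$ decay exponentially. Hence some $F_0\in S$ maps $D$ into any prescribed neighbourhood of $0$.

By Lemma~\ref{l:lin} there are $F_\pm\in S$ with linear parts $2^{\pm1}\Id$. These maps are analytic. On a small complex ball $|F_-(Z)|\le0.6|Z|$, so
\[
|2^{k+1}F_-^{k+1}-2^kF_-^k|=O(0.72^k).
\]
Thus $2^kF_-^k$ converges near $0$, with all derivatives, to a local diffeomorphism $K$ tangent to the identity. The same argument for $F_+^{-1}$ shows that $F_+^k(2^{-k}\,\cdot)$ converges to such a local diffeomorphism $\Pi$. Choose $F_0$ with $F_0(D)$ inside the domain of $K$.

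Take a closed disc $\Delta$ containing the attractor and the three finite repelling points of $P$, with $P(\Delta)\subset\operatorname{int}\Delta$. Conjugate $P|_\Delta$ by a diffeomorphism $\Delta\to D$ that fixes $0$ and compresses $P(\Delta)$ toward $0$. This gives a map $H:D\to\operatorname{int}D$ whose image lies inside the range of $\Pi$. The map
\[
G=\Pi^{-1}\circ H\circ(K\circ F_0)^{-1}
\]
is an orientation-preserving embedding of a smooth closed disc and fixes $0$. It extends to a diffeomorphism of the plane \cite{Hir}. By Lemma~\ref{l:att} there are $\Phi_k\in S$ with $2^k\Phi_k(2^{-k}\,\cdot)\to G$. Consequently
\[
F_+^k\circ\Phi_k\circ F_-^k\circ F_0\ \longrightarrow\ \Pi\circ G\circ K\circ F_0=H\qquad\text{in }C^1(D).
\]

Every map $C^1$-close to $H$ has a Plykin attractor and three repelling fixed points. Choose small fixed neighbourhoods of the repelling points of $H$. For a nearby map, every non-fixed orbit leaves these neighbourhoods. The rest of $D$ enters a trapping neighbourhood of the attractor in a bounded number of steps. This holds for $H$ by compactness, and therefore for nearby maps. Since $D$ is absorbing and the stroboscopic map is injective, the assertion on orbits follows for large $k$.

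Finally, keep $(\xi,\eta)$ fixed and perturb $a,b,c,I$. The map on $D$ changes little in $C^1$. The right-hand side of (\ref{e:abs}) changes by at most a small multiple of $1+V$, so $D$ remains absorbing. This proves persistence, and allows us to take $I$ to be a trigonometric polynomial.
\end{proof}

\section{Non-hyperbolic case}\label{s:non}

We now prove parts (i) and (ii) of Theorem~\ref{t:one}.

\paragraph{The threshold.}
For $0\le c<c_1$, the function in (\ref{e:kappa}) is the second component of $(w,z)=e^{tC_c}(0,-1)$, which tends to zero. While $z<0$, both $w$ and $z$ increase, so $z$ crosses zero. It then has a first critical value $\kappa>0$, at which $\ddot z=-(a-bc)\kappa<0$. Hence $\kappa$ is analytic in $a,b,c$.

For $c=0$ the form $aw^2+z^2$ decreases, so $\kappa(0)<1$ and $c_0>0$. If $a<b^2$, then $c_0\le a/b<b$. If $a\ge b^2$, the solution of (\ref{e:kappa}) with $c=b$ increases past the value $1$. So $\kappa(c)>1$ for $c$ just below $b$, and again $c_0<b$.

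\paragraph{Entrainment for $c<c_0$.}
Choose $c'\in[0,c_1)$ with $c'\ge c$ and $\kappa=\kappa(c')<1$. The difference of two solutions of (\ref{e:one}), with voltages $x$ and $\tilde x$, satisfies
\[
\dot Z=C_{p(t)}Z,\qquad p=c-(x^2+x\tilde x+\tilde x^2)/3\le c'.
\]
Follow the trajectory of $C_{c'}$ from $(0,-1)$ to $(b\kappa/a,\kappa)$; this arc lies in $w\ge0$, and $z$ increases along it. Continue horizontally to $(0,\kappa)$ and vertically to $(0,1)$. Together with its reflection in the origin, this path bounds a compact neighbourhood of $0$.

The neighbourhood is forward invariant for every $p(t)\le c'$. On the arc, the field differs from the tangent field by the inward vector $((p-c')w,0)$. On the horizontal segment $\dot z=aw-b\kappa\le0$. On the vertical segment $\dot w=-z<0$. By linearity, $|Z(t)|\le\mathrm{const}\,|Z(0)|$.

The function $e^{\mu t}Z$ satisfies a system of the same form with $(c',b)$ replaced by $(c'+\mu,b-\mu)$. For small $\mu>0$ we still have $\kappa<1$. Hence $|Z(t)|\le\mathrm{const}\,e^{-\mu t}|Z(0)|$. An iterate of $F$ is a contraction of the plane, which proves (i).

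\paragraph{Chaos for $c_0<c\le b$.}
We use piecewise constant $\xi$ in (\ref{e:dev}) and smooth it at the end.

First we find a map $F_1$ with a saddle at $0$ and multipliers $0<\mu<1<\lambda$, $\lambda\mu<1$. If $c>a/b$, a constant $p\in(a/b,c)$ does this. Otherwise $c_0<c\le c_1$. Since $\kappa$ is analytic and not identically $1$, there is $p\in(c_0,c)$ with $\kappa(p)>1$. Use this $p$ until the first maximum of $z$, and then $p=-k$ for time $k^{-1/2}$. As $k\to\infty$, the second linear map tends to $\operatorname{diag}(0,1)$. The product therefore tends to a rank-one matrix with eigenvalue $-\kappa(p)<-1$. For large $k$, repeating this control twice gives $F_1$.

Choose smooth coordinates $(u,v)$ in which the local unstable and stable manifolds of $F_1$ are $v=0$ and $u=0$. Let $G_t$ be the time-$t$ map for a control with values $\xi=\pm\sqrt{c+b}$. Whatever the signs, its linear part $e^{tC_{-b}}$ rotates directions with nonzero speed. At some $t_0>0$ it takes the unstable direction to the stable one. For $t$ near $t_0$,
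\[
u\circ G_t=\gamma(t)u+\alpha u^2+\beta v+O\bigl(|u|^3+|uv|+v^2+|t-t_0|(u^2+|v|)\bigr),
\]
with $\gamma(t_0)=0$ and $\gamma'(t_0)\ne0$.

We may assume $\alpha\ne0$. Indeed, reversing the sign of $\xi$ on a subinterval changes $\alpha$ by the integral of $2\xi\,\omega(t)^2m(t)$ over that subinterval. Here $\omega(t)$ is the $w$-component of $e^{tC_{-b}}\partial_u$, and $m(t)$ is the $u$-component of $e^{(t_0-t)C_{-b}}\partial_w$. Both have isolated zeros, so the change is nonzero for a suitable subinterval.

A smooth planar saddle is $C^1$-linearizable \cite{Har60}. The linearizing coordinates can be normalized so that $u'=u(1+o(1))$ and $v'=v(1+o(1))$ at the origin. Choose $t_k\to t_0$ with $\gamma(t_k)=5\lambda^{-k}$, and set $u'=\lambda^{-k}X$, $v'=\lambda^{-2k}Y$. Uniformly on bounded sets, $F_1^k\circ G_{t_k}$ takes the form
\[
\bar X=5X+\alpha X^2+\beta Y+o(1),\qquad \bar Y=O\bigl((\lambda\mu)^k\bigr).
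\]
Scale $X$ so that $\alpha=-5$. The map $5X(1-X)$ stretches each of $[-0.1,0.45]$ and $[0.55,1.1]$ strictly across $[-0.1,1.1]$. For large $k$, two thin rectangles over these intervals are therefore each mapped across both. This is a topological horseshoe: a compact invariant set factors onto the full shift on two symbols \cite{KY}, and the entropy is positive. The crossing conditions are open in $C^0$. They survive smoothing of $\xi$ and approximation of the resulting current by a trigonometric polynomial.

\paragraph{No hyperbolic strange attractor for $c\le b$.}
For any continuous periodic $I$, solutions exist for all positive times, as one sees from $ax^2+y^2$. So $F$ is a smooth embedding of the plane in itself, and
\[
\det DF=\exp\int_0^T(c-b-x^2)\,dt<1
\]
except possibly at the single initial point for which $x\equiv y\equiv0$. Suppose that $\Lambda$ is a hyperbolic strange attractor. Its unstable subspaces $E^u$ must be one-dimensional.

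The set $\Lambda$ separates the plane. This is known from Plykin's work \cite{Ply}; here is a direct argument. If it did not, it would have arbitrarily small neighbourhoods that are finite disjoint unions of discs. On such a neighbourhood $E^u$ extends to a continuous line field, which is orientable and so defines a continuous vector field without zeros. An unstable curve is an integral curve of this field that has no self-intersections and stays in $\Lambda$ for all time. The Poincar\'e-Bendixson theorem for continuous fields \cite[Ch.~VII, Theorem 4.1]{Har} says that its limit set is a Jordan curve. This curve lies in $\Lambda$ and in one of the discs, so it encloses a zero of the field \cite[Ch.~VII, Theorem 3.1]{Har}, a contradiction.

Let $\hat\Lambda$ be the union of $\Lambda$ and the bounded components of its complement. It is compact and has positive area. Since $F(\Lambda)=\Lambda$ and $F$ embeds the plane onto a simply connected domain, $F(\hat\Lambda)=\hat\Lambda$. This is impossible when $\det DF<1$ almost everywhere. The proof of Theorem~\ref{t:one} is complete.

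\section{Conclusion}

Two thresholds govern what a periodic current can do to a FitzHugh-Nagumo neuron. Chaos becomes possible at $c=c_0$, and hyperbolic strange attractors become possible exactly when $c>b$. They already occur in a two-dimensional stroboscopic map, the lowest dimension in which a diffeomorphism can have one. In networks at the Hopf threshold, weak currents give solenoids of all degrees, with electrical or quadratic coupling.

These are existence results. We do not estimate the period or the number of harmonics of the currents, and the attractors obtained with weak currents are small. Whether a single sinusoidal current can produce a Plykin attractor is not decided here.

\end{document}
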